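\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\Zhat}{\widehat{\mathbb{Z}}}
\newcommand{\HFhat}{\widehat{\operatorname{HF}}}
\newcommand{\rk}{\operatorname{rk}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Left-orderability and finite quotients]{Left-orderable fundamental groups, L-spaces and finite quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The finite quotients of a 3-manifold group determine much of the topology of the manifold, including its geometric decomposition and whether it fibres over the circle. We ask whether they determine the three properties that appear in the L-space conjecture: having a left-orderable fundamental group, carrying a co-oriented taut foliation, and not being an L-space. The answer is negative for all three. We construct arbitrarily large families of closed graph manifolds whose fundamental groups have the same finite quotients, and in which exactly one member has a group that cannot be left-ordered. This member is an L-space with no taut foliation, while all of the others carry co-oriented taut foliations. In particular, the rank of Heegaard Floer homology is not a profinite invariant. The obstruction to left-orderability follows a method of Clay and Watson, which compares the signs of peripheral elements in all left-orderings at once. The isomorphisms of profinite completions are of the kind discovered by Wilkes.
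\end{abstract}

\maketitle

\section{Introduction}

This paper compares two kinds of information carried by the fundamental group of a closed 3-manifold: its orderings and its finite quotients.

\begin{definition}
A left-ordering of a non-trivial group $G$ is a strict total order $>$ preserved by left multiplication, and $G$ is left-orderable if it has one. The profinite completion $\widehat G$ is the inverse limit of the finite quotients of $G$. Two manifolds are profinitely equivalent if their fundamental groups have isomorphic profinite completions.
\end{definition}

Profinitely equivalent manifolds have the same finite quotient groups. Their finite covers correspond bijectively, and corresponding covers have the same first homology. This already settles left-orderability in many cases, because of the following result \cite[Theorem 1.1]{BRW}.

\begin{theorem}[\bf Boyer-Rolfsen-Wiest]\label{thm:BRW}
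The fundamental group of a compact, connected, orientable, irreducible 3-manifold is left-orderable as soon as it has a left-orderable quotient. In particular, this holds when the first Betti number is positive.
\end{theorem}

The closed manifolds that remain are the rational homology spheres. Such a manifold $Y$ is an L-space if $\rk\HFhat(Y)=|H_1(Y;\bZ)|$. The L-space conjecture \cite{BGW,Juhasz} predicts that the next theorem, proved in \cite{BC2017,HRRW}, holds for every closed, connected, orientable, irreducible 3-manifold.

\begin{theorem}[\bf Boyer-Clay, Hanselman-Rasmussen-Rasmussen-Watson]\label{thm:graph}
For a closed, connected, orientable, irreducible graph manifold $Y$ the following are equivalent: (1) $\pi_1(Y)$ is left-orderable; (2) $Y$ carries a co-oriented taut $C^0$ foliation; (3) $Y$ is not an L-space.
\end{theorem}

Fibrations over the circle are the simplest taut foliations, and Jaikin-Zapirain has shown that their existence is determined by the profinite completion \cite{Jaikin}. Our subject is the corresponding problem for the three properties above.

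\begin{question}\label{qst:main}
Among closed, orientable, irreducible 3-manifolds, do the finite quotients of $\pi_1(Y)$ determine whether $\pi_1(Y)$ is left-orderable, whether $Y$ carries a co-oriented taut foliation, or whether $Y$ is an L-space?
\end{question}

We show that they determine none of these.

\begin{theorem}[\bf see Theorem \ref{thm:one} and Corollary \ref{cor:half}]\label{thm:intro}
For every $n\geq 2$ there is a family of at least $n$ pairwise non-homeomorphic, profinitely equivalent, closed, orientable, irreducible graph manifolds, exactly one of which has non-left-orderable fundamental group. That manifold is an L-space and has no taut foliation. The others carry co-oriented taut foliations and are not L-spaces.

There is also a profinitely equivalent family with at least $n$ members of each kind.
\end{theorem}

Since $|H_1(Y;\bZ)|$ is a profinite invariant, we obtain:

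\begin{corollary}
The rank of $\HFhat(Y)$ is not determined by the profinite completion of $\pi_1(Y)$.
\end{corollary}

A single pair is easy to write down. For $r=1,2$ let $\Gamma_r$ be generated by $x_1,x_2,x_3,h$ and $y_1,y_2,y_3,h'$, where $h$ commutes with the $x_i$, $h'$ commutes with the $y_i$, and
\begin{equation}\label{eqn:pair}
\begin{aligned}
x_1^3=x_2^3=x_3^3&=h^r, &\qquad x_1x_2x_3&=h'h^r,\\
y_1^2=y_2^4=y_3^4&=h', &\qquad y_1y_2y_3&=h^{-1}h'.
\end{aligned}
\end{equation}
These are closed 3-manifold groups with the same finite quotients. The group $\Gamma_2$ is left-orderable and $\Gamma_1$ is not.

Our obstruction comes from the work of Clay and Watson on Dehn surgery \cite{CW}. A left-ordering divides a peripheral subgroup $\bZ^2$ along a line. If two peripheral elements have the same sign in every left-ordering, then this line never separates them, and such a statement can be proved by writing elements as products of positive ones. We apply this on both sides of a torus. For the pieces that we use, the line has a slope lying in $(-1,1]$ or in $[-1,1)$, and the closed endpoint is attained. Finite quotients do not record which of the two intervals occurs, and this is what decides whether orderings of the two sides can be matched.

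\subsection{Background and related work}
Most results on the finite quotients of 3-manifold groups are positive. Besides fibring, they detect the Thurston geometries and the JSJ decomposition, by work of Wilton and Zalesskii \cite{WZ2017,WZ2019}. Liu has shown that they determine a finite-volume hyperbolic 3-manifold up to finite ambiguity \cite{Liu}. Profinitely equivalent pairs of surface bundles were found by Funar \cite{Funar} and Hempel \cite{Hempel}, but these have left-orderable groups by Theorem \ref{thm:BRW}.

The work closest to ours is that of Wilkes \cite{Wilkes}, who determined exactly when two closed graph manifolds are profinitely equivalent. Proposition \ref{prp:profinite} is an instance of his construction, and the idea of using the Galois action on free profinite groups for this purpose is his. We include a direct proof of the case we need.

On the side of orderings, the passage from Dehn filling to gluing along tori is due to Clay, Lidman and Watson \cite{CLW} and Boyer and Clay \cite{BC2017,BC2022}, building on Bludov and Glass \cite{BG}. The slopes that occur for a Seifert piece are described in \cite{BC2017}, using results of Eisenbud-Hirsch-Neumann, Jankins-Neumann and Naimi \cite{EHN,JN,Naimi}. We need only a small part of that description, which we prove by hand. What is new here is the interaction between these slopes and Wilkes' equivalence, and the resulting answer to Question \ref{qst:main}. We know of no earlier example separating any of the three properties from the profinite completion of a 3-manifold group. The restriction of Question \ref{qst:main} to hyperbolic manifolds is not settled here (see Section \ref{sub:hyperbolic}).

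\subsection{Organization}
Section \ref{sec:criterion} gives a criterion, stated in terms of signs of peripheral elements, under which the union of two manifolds along a torus has non-left-orderable fundamental group. Section \ref{sec:pieces} introduces our graph manifolds and compares their finite quotients. In Section \ref{sec:examples} we decide left-orderability for two families of these manifolds and prove Theorem \ref{thm:intro}.

\section{A criterion for unions along a torus}\label{sec:criterion}

A knot manifold is a compact, connected, orientable, irreducible 3-manifold whose boundary is an incompressible torus. Throughout this section $M$ and $M'$ are knot manifolds with chosen bases $\{h,\lambda\}$ and $\{h',\lambda'\}$ for their peripheral subgroups, and $Y=M\cup M'$ is formed by the gluing
\begin{equation}\label{eqn:gluing}
h'=\lambda,\qquad \lambda'=h^{-1}.
\end{equation}
The manifold $Y$ is closed, orientable and irreducible. Its fundamental group is the amalgam of $\pi_1(M)$ and $\pi_1(M')$ along the peripheral subgroup, and it contains both factors.

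\begin{definition}
A pair $(A,B)$ of positive rational numbers is a bound for $M$ if there are positive integers $m_0,n_0,m_1,n_1$ with $A=m_0/n_0$ and $B=m_1/n_1$ such that
\[
h>1\ \Rightarrow\ \lambda^{n_0}h^{m_0}>1\ \text{ and }\ \lambda^{-n_1}h^{m_1}>1
\]
in every left-ordering of $\pi_1(M)$.
\end{definition}

\begin{theorem}\label{thm:criterion}
Let $(A,B)$ be a bound for $M$ and $(A',B')$ a bound for $M'$. If $AB'<1$ and $A'B<1$, then $\pi_1(Y)$ is not left-orderable.
\end{theorem}

\subsection{The proof of Theorem \ref{thm:criterion}}
We start from the standard description of orderings of $\bZ^2$.

\begin{lemma}\label{lem:functional}
For each left-ordering of $P\cong\bZ^2$ there is a non-zero homomorphism $\tau\colon P\to\bR$, unique up to a positive factor, such that $g>1$ implies $\tau(g)\ge0$.
\end{lemma}

\begin{proof}
Consider the convex cone in $P\otimes\bR$ spanned by the positive elements. A lattice point in this cone is a non-negative rational combination of positive elements, so it is not negative. The cone is therefore proper, and lies in a closed half-plane $\{\tau\ge0\}$. If two such functionals were not positively proportional, some lattice point would be sent to a positive number by one and to a negative number by the other. It could then be neither positive nor negative.
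\end{proof}

\begin{definition}
The slope of a left-ordering of $\pi_1(M)$ is
\[
u=\tau(\lambda)/\tau(h)\in\bR\cup\{\infty\},
\]
where $\tau$ is associated with the restriction of the ordering to $\pi_1(\partial M)$.
\end{definition}

The number $u$ records the line $\ker\tau$ in $H_1(\partial M;\bR)$, and it does not change when the ordering is reversed. The gluing (\ref{eqn:gluing}) identifies the slope $u$ on $\partial M$ with the slope $-1/u$ on $\partial M'$. The next proposition is the form in which we use the argument of \cite[Section 2]{CW}.

\begin{proposition}\label{prp:interval}
If $(A,B)$ is a bound for $M$, then every left-ordering of $\pi_1(M)$ has slope in $[-A,B]$.
\end{proposition}

\begin{proof}
After reversing the ordering if necessary, we have $h>1$. Then
\[
\tau(h)\ge0,\qquad \tau(\lambda)+A\,\tau(h)\ge0,\qquad -\tau(\lambda)+B\,\tau(h)\ge0.
\]
If $\tau(h)=0$, these give $\tau(\lambda)=0$, which is impossible as $\tau\neq0$. So we may divide by $\tau(h)$.
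\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
A left-ordering of $\pi_1(Y)$ restricts to left-orderings of $\pi_1(M)$ and $\pi_1(M')$ that agree on the peripheral subgroup. Their slopes satisfy $u\in[-A,B]$, $u'\in[-A',B']$ and $uu'=-1$. If $u<0<u'$ then $1\le AB'$, and if $u'<0<u$ then $1\le A'B$. Both contradict the hypothesis.
\end{proof}

\subsection{Producing left-orderings}
Following Boyer and Clay, call a slope order-detected on $M$ if $\pi_1(M)$ has a left-ordering all of whose conjugates have that slope. They prove that a union of two knot manifolds has left-orderable fundamental group whenever the gluing identifies two order-detected slopes \cite[Theorem 1.3]{BC2022}. In our coordinates this reads as follows.

\begin{theorem}[\bf Boyer-Clay]\label{thm:BC}
If $u$ is order-detected on $M$ and $-1/u$ is order-detected on $M'$, then $\pi_1(Y)$ is left-orderable.
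\end{theorem}

Our order-detected slopes will come from actions on the line.

\begin{lemma}\label{lem:action}
Let $m$ be a positive integer. Suppose that $\pi_1(M)$ acts on $\bR$ by increasing homeomorphisms commuting with $t\mapsto t+\frac1m$, that $h(t)=t+1$ for all $t$, and that $\lambda(0)=u\in\frac1m\bZ$. Then $u$ is order-detected on $M$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:BRW} there is a left-ordering $>_0$ of $\pi_1(M)$. Define a second left-ordering by declaring $g>1$ if $g(0)>0$, or if $g(0)=0$ and $g>_01$.

Set $\tau(\lambda^ih^j)=iu+j$. Since the action commutes with translation by $u$, we have $g(0)=\tau(g)$ for every peripheral element $g$. If $\tau(g)>0$, then $g^n(0)\to\pm\infty$ as $n\to\pm\infty$, so $g$ moves every point of $\bR$ to the right. The same then holds for each conjugate of $g$, and so $g$ is positive in every conjugate of $>$. Hence $\tau$ is the functional of Lemma \ref{lem:functional} for all of these orderings.
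\end{proof}

\section{Seifert pieces and their unions}\label{sec:pieces}

\subsection{Conventions for the pieces and their fundamental groups}
Call a list
\[
\gamma=(\gamma_1,\ldots,\gamma_k),\qquad \gamma_i=a_i/p_i\in(0,1)\ \text{ in lowest terms},
\]
admissible if $k\ge3$ and the sum $e(\gamma)=\gamma_1+\cdots+\gamma_k$ is an integer. Let $M(\gamma)$ be the Seifert fibred space over the disc with $k$ singular fibres and fundamental group
\[
G(\gamma)=\langle x_1,\ldots,x_k,h\mid h\text{ is central},\ x_i^{p_i}=h^{a_i}\rangle
\]
(see \cite{Orlik}). It is a knot manifold whose peripheral subgroup is generated by the regular fibre $h$ and by $d=x_1\cdots x_k$. We use the basis
\[
h,\qquad \lambda=d\,h^{-e(\gamma)}.
\]
The order of the entries of $\gamma$ is immaterial: replacing $(x_i,x_{i+1})$ by $(x_ix_{i+1}x_i^{-1},x_i)$ exchanges two entries and fixes $h$ and $\lambda$.

If $r$ is an integer prime to every $p_i$, or a unit of the ring $\Zhat$, write $r\gamma$ for the list with entries $b_i/p_i$, where $0<b_i<p_i$ and $b_i\equiv ra_i \pmod{p_i}$. This is multiplication by $r$ in $\bQ/\bZ$, so $r\gamma$ is again admissible. However, $e(r\gamma)$ may differ from $e(\gamma)$. For instance, $-\gamma$ has entries $1-\gamma_i$, and $e(-\gamma)=k-e(\gamma)$.

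\subsection{The closed manifolds}
For admissible lists $\gamma$ and $\gamma'$, of lengths $k$ and $k'$, let
\[
Y(\gamma,\gamma')=M(\gamma)\cup M(\gamma')
\]
be the graph manifold given by the gluing (\ref{eqn:gluing}).

\begin{lemma}\label{lem:homeo}
The manifolds $Y(\gamma,\gamma')$ and $Y(-\gamma,-\gamma')$ are homeomorphic. The homeomorphism type of $Y(\gamma,\gamma')$ determines the unordered pair of lists $\gamma,\gamma'$, each up to sign and reordering.
\end{lemma}

\begin{proof}
The assignment $h\mapsto h$, $x_i\mapsto hx_{k+1-i}^{-1}$ is an isomorphism from $G(\gamma)$ to $G(-\gamma)$, where the entries of $-\gamma$ are listed in reverse. It sends $\lambda$ to $\lambda^{-1}$. The assignment $h'\mapsto (h')^{-1}$, $x'_i\mapsto x'_i(h')^{-1}$ is an isomorphism from $G(\gamma')$ to $G(-\gamma')$ that sends $\lambda'$ to $\lambda'$. These two maps respect (\ref{eqn:gluing}), so the closed manifolds have isomorphic fundamental groups. Being Haken, they are homeomorphic \cite{Waldhausen}.

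Since $k,k'\ge3$, each piece has a unique Seifert fibration, and the two fibrations do not match along the common torus. This torus therefore gives the JSJ decomposition, and the pieces are determined by the closed manifold. The second claim now follows from the classification of Seifert fibred spaces \cite{Orlik}.
\end{proof}

\begin{lemma}\label{lem:homology}
Suppose that all entries of $\gamma$ have denominator $p$ and all entries of $\gamma'$ have denominator $q$. Then $H_1(Y(\gamma,\gamma');\bZ)$ is annihilated by $pq$. If $p$ and $q$ are odd, every codimension one foliation of $Y(\gamma,\gamma')$ is co-orientable.
\end{lemma}

\begin{proof}
Adding the relations $px_i=a_ih$ gives $p\lambda=0$ in homology, and likewise $q\lambda'=0$. By (\ref{eqn:gluing}) we get $qh=0$ and $ph'=0$, so $pq$ annihilates all of the generators. If $pq$ is odd, then $H^1(Y(\gamma,\gamma');\bZ/2)=0$.
\end{proof}

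\subsection{Determining the finite quotients}
The goal of this subsection is the following case of Wilkes' theorem \cite{Wilkes}.

\begin{proposition}\label{prp:profinite}
Suppose that every denominator in $\gamma$ is prime to every denominator in $\gamma'$. Let $r$ and $s$ be integers prime to the denominators in $\gamma$ and in $\gamma'$, respectively. Then $Y(r\gamma,s\gamma')$ is profinitely equivalent to $Y(\gamma,\gamma')$.
\end{proposition}

We use one classical fact. The absolute Galois group of $\bQ$ acts on the profinite fundamental group of the projective line with $k+1$ rational points removed. Up to conjugacy, it raises the loop around each puncture to the power given by the cyclotomic character (see \cite[Chapter I, \S2]{MM}). Since this character maps onto $\Zhat^\times$, one has:

\begin{theorem}[\bf Branch cycle lemma]\label{thm:branch}
Let $F$ be free on $x_1,\ldots,x_k$, and let $\alpha\in\Zhat^\times$. Some automorphism of $\widehat F$ sends each of $x_1,\ldots,x_k$ and $d=x_1\cdots x_k$ to a conjugate of its $\alpha$-th power.
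\end{theorem}

\begin{lemma}\label{lem:piece}
Let $\gamma$ be admissible and let $\alpha,\beta\in\Zhat^\times$. There is an isomorphism $\widehat{G(\gamma)}\to\widehat{G(\alpha^{-1}\beta\gamma)}$ with $\lambda\mapsto\lambda^\alpha$ and $h\mapsto h^\beta$.
\end{lemma}

\begin{proof}
Write $\delta=\alpha^{-1}\beta\gamma$, with entries $b_i/p_i$. Then $\beta a_i\equiv\alpha b_i\pmod{p_i}$, so there are $c_i\in\Zhat$ with
\[
p_ic_i=\beta a_i-\alpha b_i.
\]
As $\Zhat$ is torsion free, we may divide by $p_i$ in $\Zhat\otimes\bQ$ and add, to obtain
\begin{equation}\label{eqn:sum}
c_1+\cdots+c_k=\beta e(\gamma)-\alpha e(\delta).
\end{equation}
Let $\theta$ be given by Theorem \ref{thm:branch}. After composing with an inner automorphism, we may assume that $\theta(d)=d^\alpha$. Let $c\colon\widehat F\to\Zhat$ be the continuous homomorphism with $c(x_i)=c_i$. Define an automorphism $\Theta$ of $\widehat F\times\widehat{\langle h\rangle}$ by
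\[
\Theta(x)=\theta(x)h^{c(x)}\quad(x\in\widehat F),\qquad \Theta(h)=h^\beta.
\]
It sends the relator $x_i^{p_i}h^{-a_i}$ to a conjugate of
\[
x_i^{\alpha p_i}h^{p_ic_i-\beta a_i}=\big(x_i^{p_i}h^{-b_i}\big)^\alpha.
\]
Since $\alpha$ is a unit, $\Theta$ carries the closed normal subgroup generated by the relators of $G(\gamma)$ onto the one generated by the relators of $G(\delta)$. It therefore induces an isomorphism $\widehat{G(\gamma)}\to\widehat{G(\delta)}$. Finally, (\ref{eqn:sum}) gives
\[
\Theta\big(dh^{-e(\gamma)}\big)=d^\alpha h^{c_1+\cdots+c_k-\beta e(\gamma)}=\big(dh^{-e(\delta)}\big)^\alpha.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:profinite}]
By the Chinese remainder theorem there is $\kappa\in\Zhat^\times$ with $\kappa\gamma=r\gamma$ and $\kappa^{-1}\gamma'=s\gamma'$. Apply Lemma \ref{lem:piece} to $\gamma$ with $(\alpha,\beta)=(1,\kappa)$, and to $\gamma'$ with $(\alpha,\beta)=(\kappa,1)$. We obtain isomorphisms
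\begin{align*}
\widehat{G(\gamma)}&\to\widehat{G(r\gamma)}, & \lambda&\mapsto\lambda, & h&\mapsto h^\kappa,\\
\widehat{G(\gamma')}&\to\widehat{G(s\gamma')}, & h'&\mapsto h', & \lambda'&\mapsto(\lambda')^\kappa.
\end{align*}
These are compatible with the identifications (\ref{eqn:gluing}). By its universal property, the profinite completion of an amalgam is the pushout, in the category of profinite groups, of the completions of the factors over the completion of the amalgamated subgroup. We have given an isomorphism between the two pushout diagrams, so the pushouts are isomorphic.
\end{proof}

\section{Examples and applications}\label{sec:examples}

The sum $e(\gamma)$ is not preserved by the equivalences of Proposition \ref{prp:profinite}. We now show that left-orderings are sensitive to it.

\subsection{Signs of peripheral elements}
The non-left-orderable examples all come from the following statement.

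\begin{theorem}\label{thm:nonLO}
Let $\gamma$ and $\gamma'$ be admissible with $e(\gamma)=e(\gamma')=1$. If
\[
(1-\max_i\gamma_i)(k'-2)<1\quad\text{and}\quad(1-\max_i\gamma'_i)(k-2)<1,
\]
then $\pi_1(Y(\gamma,\gamma'))$ is not left-orderable.
\end{theorem}

Propositions \ref{prp:lower} and \ref{prp:upper} below show that $(1-\gamma_i,\ k-2+\frac1n)$ is a bound for $M(\gamma)$, for every $i$ and every $n\geq1$. Theorem \ref{thm:nonLO} then follows from Theorem \ref{thm:criterion} on taking $n$ large.

For the rest of this subsection we assume that $e(\gamma)=1$, so that $d=\lambda h$, and we fix a left-ordering of $G(\gamma)$ with $h>1$. Every conjugate of $x_i$ is positive, since its $p_i$-th power is $h^{a_i}$. Likewise, every conjugate of $x_ih^{-1}$ is negative, since its $p_i$-th power is $h^{a_i-p_i}$.

\begin{proposition}\label{prp:lower}
For each $i$ we have $\lambda^{p_i}h^{p_i-a_i}>1$.
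\end{proposition}

\begin{proof}
In the word $d^{p_i}=(x_1\cdots x_k)^{p_i}$, move each occurrence of $x_i$ to the right, conjugating the other letters as it passes. This gives $d^{p_i}=vx_i^{p_i}=vh^{a_i}$, where $v$ is a non-empty product of conjugates of the $x_j$ with $j\neq i$. Hence $\lambda^{p_i}h^{p_i-a_i}=d^{p_i}h^{-a_i}=v$ is positive.
\end{proof}

\begin{lemma}\label{lem:cofinal}
For every $g\in G(\gamma)$ there is an integer $j$ with $h^j\le g<h^{j+1}$.
\end{lemma}

\begin{proof}
Consider the set of elements that lie between two powers of $h$. It contains $h$, and it contains each $x_i$ because $1<x_i<h$. Since $h$ is central, the inequalities $g<h^j$ and $f<h^l$ imply $gf<gh^l=h^lg<h^{j+l}$ and $h^{-j}<g^{-1}$. The same holds with all inequalities reversed. The set is therefore a subgroup, and so it is all of $G(\gamma)$.
\end{proof}

\begin{lemma}\label{lem:w}
The element $w=x_1x_2h^{-1}$ satisfies $w^n<h$ for all $n\geq1$.
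\end{lemma}

\begin{proof}
Put $z=hx_2^{-1}$ and $N=p_1p_2$. Then $x_1=wz$, and so
\[
w\,(zwz^{-1})\cdots(z^{N-1}wz^{1-N})=x_1^Nz^{-N}=h^{N(\gamma_1+\gamma_2-1)}.
\]
We have $\gamma_1+\gamma_2<1$, because $k\ge3$ and $e(\gamma)=1$. The product is therefore negative, so $g^{-1}wg<1$ for some $g$. It follows that $w^ng<g$ for all $n\geq1$. With $j$ as in Lemma \ref{lem:cofinal},
\[
h^jw^n=w^nh^j\le w^ng<g<h^{j+1}.
\]
Now multiply on the left by $h^{-j}$.
\end{proof}

\begin{proposition}\label{prp:upper}
For every $n\geq1$ we have $\lambda^{-n}h^{n(k-2)+1}>1$.
\end{proposition}

\begin{proof}
Write
\[
\lambda h^{2-k}=dh^{1-k}=w\,(x_3h^{-1})\cdots(x_kh^{-1}).
\]
In the $n$-th power of this word, move each occurrence of $w$ to the left. This gives $(\lambda h^{2-k})^n=w^nv$, where $v$ is a product of conjugates of the $x_ih^{-1}$. Thus $v$ is negative, and so is $h^{-1}w^n$ by Lemma \ref{lem:w}. Their product $h^{-1}(\lambda h^{2-k})^n$ is negative, and its inverse is the element in the statement.
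\end{proof}

\subsection{Slopes that are attained}
For the left-orderable examples we use a familiar construction with circle homeomorphisms (compare \cite{EHN,JN}).

\begin{proposition}\label{prp:detected}
Let $\gamma$ be admissible, and let $m$ be a positive integer such that no $m\gamma_i$ is an integer. If $j$ is an integer with
\[
\sum_i\lfloor m\gamma_i\rfloor<j<\sum_i\lceil m\gamma_i\rceil,
\]
then $\frac jm-e(\gamma)$ is order-detected on $M(\gamma)$. In particular, every integer $u$ with $1-e(\gamma)\le u\le k-1-e(\gamma)$ is order-detected.
\end{proposition}

\begin{proof}
Choose real numbers $t_i$ with $\lfloor m\gamma_i\rfloor<mt_i<\lceil m\gamma_i\rceil$ and $t_1+\cdots+t_k=\frac jm$. Put $s_i=t_{i+1}+\cdots+t_k$, so that $s_k=0$ and $s_0=\frac jm$.

The numbers $t_i$ and $\gamma_i$ lie in the same component of $\bR\smallsetminus\frac1m\bZ$. Hence there is an increasing homeomorphism $f_i$ of $\bR$, commuting with translation by $\frac1m$, such that $f_i(0)=s_i$ and $f_i(\gamma_i)=s_i+t_i=s_{i-1}$. Set
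\[
h(t)=t+1,\qquad x_i(t)=f_i\big(f_i^{-1}(t)+\gamma_i\big).
\]
These maps commute with translation by $\frac1m$, and $x_i^{p_i}$ is translation by $a_i$. So they define an action of $G(\gamma)$. Since $x_i(s_i)=s_{i-1}$, we have $d(0)=\frac jm$ and $\lambda(0)=\frac jm-e(\gamma)$. Lemma \ref{lem:action} now applies. The last statement is the case $m=1$.
\end{proof}

\subsection{Pieces with three singular fibres}
When $k=3$ the sum $e(\gamma)$ is $1$ or $2$, and we obtain a complete answer.

\begin{theorem}\label{thm:three}
Let $\gamma$ and $\gamma'$ be admissible lists of length three. Then $\pi_1(Y(\gamma,\gamma'))$ is left-orderable if and only if $e(\gamma)\ne e(\gamma')$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:homeo} we may assume that $e(\gamma)=1$. If $e(\gamma')=1$, the hypotheses of Theorem \ref{thm:nonLO} hold because $k-2=k'-2=1$. If $e(\gamma')=2$, then Proposition \ref{prp:detected} shows that $1$ is order-detected on $M(\gamma)$ and $-1$ is order-detected on $M(\gamma')$, so Theorem \ref{thm:BC} applies.
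\end{proof}

Suppose now that the denominators in $\gamma$ are prime to those in $\gamma'$. Then $Y(\gamma,\gamma')$ and $Y(-\gamma,\gamma')$ are profinitely equivalent by Proposition \ref{prp:profinite}, and exactly one of them has left-orderable fundamental group. The lists $\gamma=(\frac13,\frac13,\frac13)$ and $\gamma'=(\frac12,\frac14,\frac14)$ give the groups $\Gamma_1$ and $\Gamma_2$ of (\ref{eqn:pair}).

To obtain larger families, let $p\ge5$ be prime and put
\[
\sigma_p=\Big(\frac1p,\frac1p,\frac{p-2}p\Big).
\]
For $0<r<p/2$ we have $r\sigma_p=(\frac rp,\frac rp,\frac{p-2r}p)$, so that $e(r\sigma_p)=1$ and $e(-r\sigma_p)=2$. Comparing the repeated entries shows that distinct values of $r$ in this range give lists that are distinct up to sign and reordering.

\begin{corollary}\label{cor:half}
Let $p,q\ge5$ be distinct primes. The manifolds $Y(r\sigma_p,\pm s\sigma_q)$ with $0<r<p/2$ and $0<s<q/2$ are profinitely equivalent and pairwise non-homeomorphic. The $\frac14(p-1)(q-1)$ manifolds with the positive sign are L-spaces, have non-left-orderable fundamental group, and carry no taut foliation. Those with the negative sign are not L-spaces, have left-orderable fundamental group, and carry co-oriented taut foliations.
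\end{corollary}

\begin{proof}
Profinite equivalence is Proposition \ref{prp:profinite}, and left-orderability is decided by Theorem \ref{thm:three}. This separates the two signs, while Lemma \ref{lem:homeo} separates distinct pairs $(r,s)$. The remaining claims follow from Theorem \ref{thm:graph} and Lemma \ref{lem:homology}.
\end{proof}

\subsection{Families containing a single L-space}
Let $q\ge5$ be prime. By Bertrand's postulate there is a prime $p$ with
\begin{equation}\label{eqn:primes}
2(q-2)<p<4(q-2),
\end{equation}
and necessarily $p>q$. Let $\rho_q=(\frac1q,\ldots,\frac1q)$ be the constant list of length $q$. For $0<r<p$ and $0<s<q$ set
\[
Y_{r,s}=Y(r\sigma_p,s\rho_q).
\]

\begin{theorem}\label{thm:one}
The manifolds $Y_{r,s}$ are profinitely equivalent, and they represent at least $\frac14(p-1)(q-1)$ homeomorphism types. The manifold $Y_{1,1}\cong Y_{p-1,q-1}$ is an L-space, has non-left-orderable fundamental group, and carries no taut foliation. Every other $Y_{r,s}$ has left-orderable fundamental group, carries a co-oriented taut foliation, and is not an L-space.
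\end{theorem}

\begin{proof}
Profinite equivalence is Proposition \ref{prp:profinite}. By Lemma \ref{lem:homeo}, the manifolds with $r<p/2$ and $s<q/2$ are pairwise non-homeomorphic, and $Y_{r,s}\cong Y_{p-r,q-s}$. In view of Theorem \ref{thm:graph} and Lemma \ref{lem:homology}, it remains to decide left-orderability when $r<p/2$.

In this range $e(r\sigma_p)=1$, while $e(s\rho_q)=s$. By Proposition \ref{prp:detected}, every integer in $[1-s,\,q-1-s]$ is order-detected on $M(s\rho_q)$. There are three cases.

{\bf Case 1:} $s\ge2$.

The slope $1$ is order-detected on $M(r\sigma_p)$ and the slope $-1$ is order-detected on $M(s\rho_q)$. So $\pi_1(Y_{r,s})$ is left-orderable by Theorem \ref{thm:BC}.

{\bf Case 2:} $s=1$ and $r\ge2$.

Let $m=\lfloor p/(2r)\rfloor+1$. Then $p/2<mr\le p/2+r<p$, so that
\[
\tfrac12<\frac{mr}p<1\qquad\text{and}\qquad m-2<\frac{m(p-2r)}p<m-1.
\]
For the list $r\sigma_p$, the two sums in Proposition \ref{prp:detected} are therefore $m-2$ and $m+1$. Taking $j=m-1$ shows that $-1/m$ is order-detected on $M(r\sigma_p)$. On the other hand, (\ref{eqn:primes}) gives $m\le\lfloor p/4\rfloor+1\le q-2$, so $m$ is order-detected on $M(\rho_q)$. Again $\pi_1(Y_{r,s})$ is left-orderable by Theorem \ref{thm:BC}.

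{\bf Case 3:} $r=s=1$.

The two products in Theorem \ref{thm:nonLO} are $\frac2p(q-2)$ and $1-\frac1q$. The first is less than $1$ by (\ref{eqn:primes}), and so $\pi_1(Y_{1,1})$ is not left-orderable.
\end{proof}

Letting the primes grow in Theorem \ref{thm:one} and Corollary \ref{cor:half} completes the proof of Theorem \ref{thm:intro}.

\subsection{A remark on hyperbolic manifolds}\label{sub:hyperbolic}
All of our examples contain an essential torus. A hyperbolic example would give two distinct, profinitely equivalent, closed hyperbolic 3-manifolds, and no such pair is expected to exist. Dehn surgery does show that no bounded amount of information about finite quotients is enough in the hyperbolic setting.

\begin{proposition}
For every $n$ there are two closed hyperbolic 3-manifolds whose fundamental groups have the same quotients of order at most $n$, and exactly one of which has left-orderable fundamental group.
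\end{proposition}

\begin{proof}
Let $K$ be the $(-2,3,7)$-pretzel knot, with meridian $\mu$ and longitude $\ell$, and let $N$ be a large multiple of $n!$. The surgeries $S^3_{N}(K)$ and $S^3_{-N}(K)$ are hyperbolic by Thurston's Dehn filling theorem. The first has non-left-orderable fundamental group, as does every sufficiently positive surgery on $K$ \cite{CW}. The second has left-orderable fundamental group, as does every surgery on $K$ of slope less than $6$ \cite{Varvarezos}. In a quotient of the knot group of order at most $n$ we have $\mu^N=1$, so the two surgery relations $\mu^{\pm N}\ell=1$ are equivalent there.
\end{proof}

\end{document}
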